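# A short proof of the $\kappa d^{1/5}$ bound for high-accuracy sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chewi, Lu and Zhang showed that a smooth density on $\mathbb R^d$ with log-Sobolev constant $\kappa$ can be sampled to total variation error $\varepsilon$ with $\kappa d^{1/5}\operatorname{polylog}(\kappa d/\varepsilon)$ gradient queries. We give a short proof using a different algorithm. It also lowers the exponent of the logarithm from $13/2$ to $7/2$.

## 1. Introduction

A law $\mu$ satisfies the log-Sobolev inequality $\mathrm{LSI}(\kappa)$ if, for every $\mu'$ with a smooth density,
$$\mathrm{KL}(\mu'\,\|\,\mu)\le\frac\kappa2\int\Big|\nabla\log\frac{d\mu'}{d\mu}\Big|^2d\mu' .$$

**Theorem 1.** *Let $V\in C^2(\mathbb R^d)$ have a $1$-Lipschitz gradient, and let $\mu\propto e^{-V}$ satisfy $\mathrm{LSI}(\kappa)$ with $\kappa\ge1$. Suppose we are given $x_{\rm ref}$ with $|\nabla V(x_{\rm ref})|\le\sqrt d$. For every $0<\varepsilon\le1/4$ there is a sampler whose output law is within $\varepsilon$ of $\mu$ in total variation, and whose expected number of queries to $\nabla V$ is*
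$$O\Big(\kappa\,\{d+\log(\kappa d/\varepsilon)\}^{1/5}\log^{7/2}(\kappa d/\varepsilon)\Big).$$

This implies the main theorem of Chen, Chewi, Lu and Zhang [1, Theorem 1.1], which assumes $|\nabla V(x_{\rm ref})|\le\sqrt{d/\kappa}$ and has $13/2$ in place of $7/2$.

**Previous results.** Among samplers with polylogarithmic dependence on $1/\varepsilon$, dimension dependence $d^{1/2}$ was obtained in [9, 10]. For strongly log-concave targets it was improved to $d^{1/3}$ [6] and $d^{1/4}$ [2, 3, 11]. To my knowledge, $d^{1/5}$ is the best known high-accuracy bound and [1] contains its only proof.

OpenAI [12] obtained $d^{o(1)}$ queries at constant accuracy and condition number $2$. Guo et al. [13] extended this to $C_\nu\kappa(d+\kappa+1/\varepsilon)^\nu$ queries in the present setting, for every $\nu>0$. That bound is not polylogarithmic in $1/\varepsilon$, so it does not imply the theorem of [1]. The linear dependence on $\kappa$ is necessary [14].

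**What is new.** Besides the smaller logarithmic factor, there are four simplifications.

1. We use an exactly stationary momentum chain whose quadrature error is the tail of a Hermite series (Lemmas 7 and 8). This replaces Picard iteration, the Gaussian clouds, and the high-order estimates for the smoothed Hamiltonian flow that [1] imports from [2].
2. Gaussian-averaged Hessian–vector products have a bounded, exactly unbiased two-query estimator (Lemma 4). So the algorithm uses only gradients from the start, and nothing like [1, Appendix B] is needed.
3. Removing fluctuations reduces to shifting a mean (Lemma 5), so one rejection routine suffices.
4. Conditional laws with unknown centers are sampled by a slow routine that rarely calls itself (Lemma 11). This replaces the hidden restricted Gaussian oracle, the auxiliary $d^{1/4}$ sampler, and the call-forest analysis of [1, §4.5, Appendix A, §6.1].

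Apart from textbook facts, the only result we import is the convergence of the ideal proximal sampler, which [1] also uses.

**Borrowed ideas.** Smoothing the target, using high-order quadrature, and unsmoothing at the end is the strategy of [2]. Lemmas 2 and 3 are versions of first-order rejection sampling [4, 5], with the Maurey–Pisier rotation argument. The Clark–Ocone covariance, the use of a Stein identity for the bias, and the observation that rare recursive calls are cheap come from [1]. Our ODE is a conditional form of the heat-flow transport of Kim and Milman [15]; smoothed conditional laws are also central in [12]. Other ways of giving the proximal sampler momentum appear in [3, 11]. Random truncation of a series [17] and contraction in a twisted norm [18] are standard devices.

**Outline.** The proximal sampler reduces the problem to a nearly Gaussian target. For such a target we run a chain with step size $h$ that mixes in about $1/h$ steps. Each step is a Gaussian draw whose mean we cannot compute. The mean splits into a main term, which is cheap to handle, and a small remainder. Ignoring logarithms, an unbiased estimate of the remainder costs $h^4d$ queries and is needed with probability $h^{7/2}\sqrt d$. The product is $O(1)$ when $h=d^{-1/5}$.

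## 2. Conventions and standard facts

Let $\gamma=N(0,I_d)$. The letters $G,G_1,G_2$ denote fresh independent draws from $\gamma$. For a vector field $\Phi$, $\nabla\Phi$ is its Jacobian. Constants $C$ are universal and may change from line to line.

Fix an integer $L\ge2$ and put $D=d+L$. A quantity is *negligible* if it is at most $CD^Ce^{-L}$. A routine *samples* a law if its output law is within negligible total variation distance of that law. A *stochastic gradient* of $H$ is an oracle $F$, using fresh randomness at each call, with $\mathbb EF(x)=\nabla H(x)$.

We use the norm
$$\|X\|_\psi=\inf\{b>0:\mathbb E\exp(|X|^2/b^2)\le2\}.$$
It satisfies $\mathbb E|X|\le\|X\|_\psi\le2\sup|X|$ and $\|G\|_\psi\le2\sqrt d$. A bound on $\|\cdot\|_\psi$ is preserved under mixtures.

For a potential $W$, define
$$R^W_{s,y}(dx)\propto\exp\big(-W(x)-|x-y|^2/(2s)\big)\,dx .$$
If $X$ has density proportional to $e^{-W}$, this is the law of $X$ given $X+\sqrt s\,G=y$.

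**(A) Strongly log-concave laws** [19]. Let $X$ have density proportional to $e^{-W}$, where $\nabla^2W\succeq\alpha I\succ0$. Then its law satisfies $\mathrm{LSI}(1/\alpha)$, $\operatorname{Cov}X\preceq\alpha^{-1}I$, and
$$\|X-x\|_\psi\le C\big(\sqrt{d/\alpha}+|\nabla W(x)|/\alpha\big)\quad\text{for all }x.$$
If also $\nabla^2W\preceq\beta I$, then $\operatorname{Cov}X\succeq\beta^{-1}I$.

**(B) The proximal sampler** [8], [7, Theorem 3]. Let $\nu\propto e^{-W}$ satisfy $\mathrm{LSI}(\kappa)$. A proximal step of size $s$ draws $Y=X+\sqrt s\,G$ and then $X^+\sim R^W_{s,Y}$. It preserves $\nu$ and multiplies $\mathrm{KL}(\cdot\,\|\,\nu)$ by at most $(1+s/\kappa)^{-2}$.

**(C) Replacing subroutines.** Suppose an algorithm makes $m$ calls in expectation to an exact subroutine. Suppose a replacement is within total variation $\delta$ on all inputs that occur in the exact run, outside an event of probability $\delta'$. Then the replacement changes the output law by at most $m\delta+\delta'$. To see this, couple the two runs until their first disagreement.

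## 3. Four Gaussian routines

**Lemma 2 (small tilts).** *Let $F$ be a stochastic gradient of $H\in C^1(\mathbb R^d)$ with $\|F(G)\|_\psi\le b\le1/(2L)$. Given $b$, one can sample the law proportional to $e^{-H}\gamma$. Whatever $F$ returns, the routine makes at most $CbL$ calls in expectation.*

*In particular, taking $H$ linear, one can sample $N(\mathbb Ev,I)$ from an expected $CbL$ independent copies of a random vector $v$ with $\|v\|_\psi\le b$.*

*Proof.* Put $M=2bL\le1$. An attempt proposes $Z\sim\gamma$, runs a $\mathrm{Poisson}(2M)$ number of independent tests, and accepts $Z$ if all of them pass. We repeat until acceptance.

A test draws $Z'\sim\gamma$ and $\theta$ uniform on $[0,\pi/2]$, and computes
$$Z_\theta=Z\cos\theta+Z'\sin\theta,\qquad W=\tfrac\pi2\,\langle F(Z_\theta),\partial_\theta Z_\theta\rangle .$$
It passes with probability $(M+\widetilde W)/(2M)$, where $\widetilde W$ is $W$ clipped to $[-M,M]$. An attempt with no tests always accepts. So the expected number of calls is at most $2Me^{2M}\le CbL$.

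Let $\tilde w(Z)=\mathbb E[\widetilde W\mid Z]$. Given $Z$, the acceptance probability is $e^{\tilde w(Z)-M}$, so the output law is proportional to $e^{\tilde w}\gamma$. The target is proportional to $e^w\gamma$, where integration over $\theta$ gives
$$w(Z):=\mathbb E[W\mid Z]=\mathbb EH(Z')-H(Z).$$

For each $\theta$, the vectors $Z_\theta$ and $\partial_\theta Z_\theta$ are independent standard Gaussians. Hence
$$\mathbb Ee^{|W|/(2b)}\le2\,\mathbb E\exp\big(\pi^2|F(G)|^2/(32b^2)\big)\le4 .$$
By Jensen's inequality, $|\tilde w|\le1$ and $2b\le1$,
$$\int|e^w-e^{\tilde w}|\,d\gamma\le e\,\mathbb E\big[e^{(|W|-M)_+}-1\big]\le e\,\mathbb Ee^{(|W|-M)/(2b)}\le4e^{1-L}.$$
Since $\int e^{\tilde w}d\gamma\ge e^{-1}$, the normalized laws are within $4e^{2-L}$. ∎

Larger tilts can be sampled slowly, by a chain of small ones.

**Lemma 3 (large tilts).** *There is a universal $c_0>0$ with the following property. Let $H\in C^2(\mathbb R^d)$ be convex. Let $F$ be a stochastic gradient of $H$ with $|F(x)|\le\omega(|x|+S)$, where the random variable $S\ge0$ does not depend on $x$ and $\|S\|_\psi\le\sqrt D$. Suppose*
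$$\omega\le1/4,\qquad0<\tau\le1/2,\qquad\omega L\sqrt{\tau D}\le c_0 .$$
*Then one can sample $\nu\propto e^{-H}\gamma$. Whatever $F$ returns, the routine makes at most $CL/\tau$ calls in expectation.*

*Proof.* Start from $N(0,I/2)$ and take $\lceil L/\tau\rceil$ proximal steps for $\nu$, of size $\tau/(1-\tau)$. After completing the square, a step reads
$$Y=(1-\tau)X+\sqrt{\tau(1-\tau)}\,G,\qquad X^+=Y+\sqrt\tau\,\xi,$$
where $\xi$ has law proportional to $e^{-H(Y+\sqrt\tau\xi)}\gamma(d\xi)$.

The hypothesis gives $|\nabla H(x)|\le(|x|+\sqrt D)/4$, so $|H(x)-H(0)|\le|x|^2/4+D$. Therefore, as measures,
$$N(0,I/2)\le e^{CD}\nu,\qquad\nu\le e^{CD}N(0,2I).$$
Thus the initial KL divergence is at most $CD$. Since $\nu$ satisfies $\mathrm{LSI}(1)$, (B) and Pinsker's inequality show that the exact chain samples $\nu$.

Because $\nu$ is stationary, every iterate has law at most $e^{2CD}N(0,2I)$. By Gaussian tail bounds, each $Y$ satisfies $|Y|\le C\sqrt D$ except with probability $e^{-L}$. For such a $Y$,
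$$\big\|\sqrt\tau\,F(Y+\sqrt\tau\,G)\big\|_\psi\le C\omega\sqrt{\tau D}\le1/(2L)$$
if $c_0$ is small. So Lemma 2, with $b=1/(2L)$, samples $\xi$ using $C$ calls in expectation. Now apply (C). ∎

**Lemma 4 (derivatives from two values).** *Let $\Phi:\mathbb R^d\to\mathbb R^d$ be $C^1$ and $\ell$-Lipschitz. Given $x,v\in\mathbb R^d$ and $\sigma>0$, two evaluations of $\Phi$ yield a random vector with mean $\mathbb E[\nabla\Phi(x+\sigma G)]\,v$ and norm at most $\ell|v|$.*

*Proof.* By homogeneity, assume $|v|=1$. Let $G^\perp=G-\langle G,v\rangle v$, and let $r$ be the length of an independent standard Gaussian in $\mathbb R^3$. Return
$$\frac{\Phi(x+\sigma G^\perp+\sigma rv)-\Phi(x+\sigma G^\perp-\sigma rv)}{2\sigma r}.$$
Its norm is at most $\ell$. It equals the average of $\nabla\Phi(x+\sigma(G^\perp+urv))\,v$ over $u$ uniform on $[-1,1]$. By Archimedes' theorem, a coordinate of a uniform point on the unit sphere of $\mathbb R^3$ is uniform on $[-1,1]$. Hence $ur\sim N(0,1)$ and $G^\perp+urv\sim\gamma$. ∎

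**Lemma 5 (a Gaussian centered at an expectation).** *Let $\Phi:\mathbb R^d\to\mathbb R^d$ be $C^1$ and $\ell$-Lipschitz, with symmetric Jacobian. If $\ell^2L\sqrt D\le1/16$, then one can sample $N(\mathbb E\Phi(G),2I)$ with $C$ evaluations of $\Phi$ in expectation.*

*Proof.* Let $B$ be a standard Brownian motion in $\mathbb R^d$ and put
$$m=\mathbb E\Phi(G),\qquad A_t=\mathbb E_G\nabla\Phi\big(B_t+\sqrt{1-t}\,G\big),\qquad\Sigma=\int_0^1A_t^2\,dt\preceq\ell^2I .$$
Itô's formula, applied to $\mathbb E_G\Phi(B_t+\sqrt{1-t}\,G)$, gives $\Phi(B_1)=m+\int_0^1A_t\,dB_t$.

Take an independent $Z\sim\gamma$ and let $X=\Phi(B_1)+(I-\Sigma)^{1/2}Z$. For $u\in\mathbb R^d$, integrating out $Z$ gives
$$\mathbb Ee^{i\langle u,X-m\rangle}=e^{-|u|^2/2}\,\mathbb E\exp\Big(i\int_0^1\langle A_tu,dB_t\rangle+\frac12\int_0^1|A_tu|^2dt\Big)=e^{-|u|^2/2},$$
because the last exponential is the terminal value of a bounded martingale started at $1$. So $X\sim N(m,I)$, and it suffices to sample $N(X,I)$ given $(B,Z)$.

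Condition on $(B,Z)$. Lemma 4 gives unbiased estimates of $A_tv$ for any $v$. Composing two of them at the same uniform time $t$ estimates $\Sigma v$. Repeating this $k$ times with fresh randomness, starting from $Z$, gives a vector $v_k$ with
$$\mathbb Ev_k=\Sigma^kZ,\qquad|v_k|\le\ell^{2k}|Z| .$$
This uses $4k$ evaluations and finitely many values of $B$, which we draw as needed.

Write $\sqrt{1-x}=1+\sum_{k\ge1}a_kx^k$, where $|a_k|\le1$. Draw $K\ge1$ with $\mathbb P(K=k)=2^{-k}$ and put $v=2^Ka_Kv_K$. Then
$$\mathbb Ev=(I-\Sigma)^{1/2}Z-Z,\qquad|v|\le2\ell^2|Z|,$$
and $v$ costs $8$ evaluations in expectation.

Except with probability $e^{-L}$ we have $|Z|\le2\sqrt D$, and then $\|v\|_\psi\le8\ell^2\sqrt D\le1/(2L)$. Sample $N(\mathbb Ev,I)$ by Lemma 2 with $b=1/(2L)$, and add $\Phi(B_1)+Z$. ∎

## 4. A momentum chain for nearly Gaussian targets

Sections 4 and 5 prove the following.

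**Proposition 6.** *There is a universal $\lambda\in(0,1/4]$ with the following property. If $U\in C^2(\mathbb R^d)$ satisfies $\|\nabla^2U-I\|_{\rm op}\le\lambda$ everywhere and $|\nabla U(0)|\le\sqrt d$, then one can sample $\rho\propto e^{-U}$ with $CD^{1/5}L^{5/2}$ queries to $\nabla U$ in expectation.*

Set
$$h=c\,D^{-1/5}L^{-1/2},\qquad\eta=4h^2,\qquad a=1-h,\qquad s_t=\eta-t^2\in[3h^2,4h^2]\quad(0\le t\le h).$$
The universal constants $\lambda,c\le1/4$ are chosen small enough for finitely many inequalities below. The constants $C$ in those inequalities do not depend on $\lambda$ or $c$.

Write $\rho_s=\rho*N(0,sI)$ and $g_s=-\nabla\log\rho_s$. Differentiating the convolution gives
$$g_s(x)=\mathbb E_{R^U_{s,x}}\nabla U,\qquad\nabla g_s(x)=s^{-1}I-s^{-2}\operatorname{Cov}(R^U_{s,x}).$$
By (A), the eigenvalues of $\nabla g_s$ lie between $\frac{1-\lambda}{1+(1-\lambda)s}$ and $\frac{1+\lambda}{1+(1+\lambda)s}$. Using (A) again at $x=0$, we get for $0<s\le\eta$
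$$\|\nabla g_s-I\|_{\rm op}\le\lambda+s,\qquad|g_s(0)|\le C\sqrt d.\tag{1}$$

### The exact chain

Given a state $z=(y,p)\in\mathbb R^{2d}$, let $p_t$ solve
$$\dot p_t=-u_t,\qquad u_t:=g_{s_t}(y+tp_t),\qquad p_0=p.\tag{2}$$
By (1) and Grönwall's inequality, for $t\le h$ the map $z\mapsto p_t$ is $C$-Lipschitz and $|p_t|\le C(\sqrt d+|z|)$. The *exact chain* moves to
$$p'=a\,p_h+\sqrt{1-a^2}\,G_1,\qquad y'=y+ah\,(p'+G_2).\tag{3}$$

**Lemma 7.** *The exact chain preserves $\rho_\eta\otimes\gamma$.*

*Proof.* Let $q_t(y,p)=\rho_{s_t}(y+tp)\,\gamma(p)$. Evaluate $\rho_{s_t}$, its derivatives and $g_{s_t}$ at $y+tp$. The heat equation $\partial_s\rho_s=\frac12\Delta\rho_s$ gives
$$\partial_tq_t=\big(\langle p,\nabla\rho_{s_t}\rangle-t\Delta\rho_{s_t}\big)\gamma(p)=-\operatorname{div}_p\big(\gamma(p)\nabla\rho_{s_t}\big)=\operatorname{div}_p(q_t\,g_{s_t}).$$
This is the continuity equation of the smooth, globally Lipschitz ODE (2). So if $(y,p)\sim\rho_\eta\otimes\gamma$, then $(y,p_h)$ has density $q_h$. Equivalently, with $x=y+hp_h$,
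$$(x,p_h)\sim\rho_{\eta-h^2}\otimes\gamma .$$

Now $p'\sim\gamma$ and $p_h-ap'\sim N(0,(1-a^2)I)$ are jointly Gaussian and uncorrelated, and the pair is independent of $x$. Therefore
$$y'=x-h(p_h-ap')+ah\,G_2$$
is independent of $p'$. Its law is $\rho_s$ with $s=\eta-h^2+h^2(1-a^2)+a^2h^2=\eta$. ∎

### Splitting off the main term

The velocity $u_t$ is the mean of $\nabla U$ under
$$\nu_t:=R^U_{s_t,\,y+tp_t}.$$
We compare $\nu_t$ with an explicit Gaussian:
$$m_t=y-\eta\nabla U(y)+tp,\qquad\gamma_t=N(m_t,s_tI),\qquad\bar u_t=\mathbb E_{\gamma_t}\nabla U .$$

Let $(t_j,w_j)_{j=1}^L$ be the Gauss–Legendre rule on $[0,h]$. Its weights are positive and sum to $h$, and it is exact for polynomials of degree less than $2L$. Define
$$T(z)=p-\sum_jw_j\bar u_{t_j}-\int_0^h(u_t-\bar u_t)\,dt.\tag{4}$$
The *working chain* is (3) with $T(z)$ in place of $p_h$. This is the chain we will simulate.

**Lemma 8.** *For fixed $y$ and $p\sim\gamma$, we have $\mathbb E|T(z)-p_h|\le4h^2\,4^{-L}\sqrt d$.*

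*Proof.* Let $\phi(\xi)=\nabla U(m_0+2h\xi)$, and let $\phi=\sum_{k\ge0}\phi_k$ be its orthogonal decomposition by Hermite degree in $L^2(\gamma)$. With $r=t/(2h)\le1/2$, Mehler's formula gives
$$\bar u_t=\mathbb E_G\,\phi\big(rp+\sqrt{1-r^2}\,G\big)=\sum_k\Big(\frac t{2h}\Big)^k\phi_k(p).$$
Hence
$$T(z)-p_h=\int_0^h\bar u_t\,dt-\sum_jw_j\bar u_{t_j}=\sum_ke_k\phi_k(p),$$
where $e_k$ is the quadrature error for $(t/2h)^k$. We have $e_k=0$ for $k<2L$, and $|e_k|\le h2^{-k}$ for all $k$. Since $\phi$ is $4h$-Lipschitz, the Gaussian Poincaré inequality gives $\sum_{k\ge1}\mathbb E|\phi_k(p)|^2\le16h^2d$. Orthogonality finishes the proof. ∎

**Lemma 9.** *Run the working chain from $z_0=0$, and let $N=\lceil4L/h\rceil$. The law of $z_N$ is within negligible total variation distance of $\rho_\eta\otimes\gamma$. Moreover, there is a universal $C_0$ such that $\mathbb P(|z_n|>C_0\sqrt D)\le e^{-L}$ for every $n$.*

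*Proof.* A step has the form $z'=\Psi(z)+\zeta$, where
$$\Psi(z)=\big(y+a^2hT(z),\ aT(z)\big).$$
The noise $\zeta$ is a fixed linear function of $(G_1,G_2)$, with covariance between $C^{-1}h^2I$ and $ChI$.

*Contraction.* By (1) and the hypothesis on $U$, both
$$u_t-y=(g_{s_t}-\mathrm{id})(y+tp_t)+tp_t$$
and
$$\bar u_t-y=\mathbb E(\nabla U-\mathrm{id})(m_t+\sqrt{s_t}\,G)+tp-\eta\nabla U(y)$$
are $C(\lambda+h)$-Lipschitz in $z$. By (4), $T(z)-(p-hy)$ is then $Ch(\lambda+h)$-Lipschitz. So is $\Psi-\Psi_0$, where
$$\Psi_0(y,p)=(y+hp,\ p-hy-hp).$$
The norm $\|z\|_*^2=|y|^2+\langle y,p\rangle+|p|^2$ satisfies $\frac12|z|^2\le\|z\|_*^2\le\frac32|z|^2$, and expanding gives
$$\|\Psi_0z\|_*^2=(1-h+h^2)\|z\|_*^2 .$$
Hence $\Psi$ is $(1-h/4)$-Lipschitz for $\|\cdot\|_*$ once $\lambda$ and $c$ are small.

*Convergence.* Let $z_n^*$ be a stationary exact chain driven by the same noise, and let $\delta_n=\mathbb E\|z_n-z_n^*\|_*$. By (A), $\mathbb E|z_n^*|\le C\sqrt d$. Applying Lemma 8 at $z_n^*\sim\rho_\eta\otimes\gamma$ gives
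$$\delta_{n+1}\le(1-h/4)\,\delta_n+Ch^24^{-L}\sqrt d,\qquad\text{so}\qquad\delta_n\le C\sqrt d\,\big(e^{-nh/4}+4^{-L}\big).$$
Given the states at time $N-1$, the vectors $z_N$ and $z_N^*$ are Gaussian with the same covariance, and their means differ by $z_N-z_N^*$. So the distance between their laws is at most $C\delta_N/h$, which is negligible.

*Tails.* The bound on $\delta_n$ gives $\mathbb E|z_n|\le C\sqrt d$. By contraction and Cauchy–Schwarz, $z_n$ is a Lipschitz function of all the driving standard Gaussians, with constant at most
$$C\Big(h\sum_{k\ge0}(1-h/4)^{2k}\Big)^{1/2}\le C .$$
Gaussian concentration gives the claim. ∎

## 5. Simulating the working chain

Fix a state $z=(y,p)$ with $|z|\le C_0\sqrt D$. All bounds in this section are uniform in such $z$ and in $t\in[0,h]$. One query gives $m_t$ for all $t$. The vector $p_t$, which defines $\nu_t$, is never computed.

Put $f=\nabla U-\nabla U(y)$, so that $|f(x)|\le2|x-y|$. We have $|\nabla U(y)|+|p_t|\le C\sqrt D$ and $|m_t-y|\le Ch\sqrt D$. The potential of $\nu_t$ is $s_t^{-1}$-strongly convex, and its gradient at $y$ is $\nabla U(y)-tp_t/s_t$. Thus (A) gives
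$$\|f(X)\|_\psi\le Ch\sqrt D\qquad\text{for }X\sim\nu_t\text{ and for }X\sim\gamma_t.\tag{5}$$

We can write $\nu_t\propto e^{-H_t}\gamma_t$, where $H_t$ is $U$ plus an affine function and so is convex. Using (2) and $\eta=s_t+t^2$,
$$s_t\nabla H_t(x)=s_t\nabla U(x)+m_t-y-tp_t=s_tf(x)+t\int_0^t\mathbb E_{\nu_r}f\,dr.\tag{6}$$
Below, $r$ denotes a fresh uniform point of $[0,t]$.

**Lemma 10 (the remainder).** *From independent draws $X\sim\nu_t$ and $X'\sim\nu_r$, and $C$ queries, one can form a random vector $\Xi_t$ with*
$$\mathbb E\,\Xi_t=u_t-\bar u_t,\qquad\|\Xi_t\|_\psi\le Ch^3\sqrt D .$$

*Proof.* For $0\le\theta\le1$ let $X_\theta=m_t+\theta(X-m_t)+\sqrt{s_t(1-\theta^2)}\,G$. We claim that
$$u_t-\bar u_t=\mathbb Ef(X_1)-\mathbb Ef(X_0)=-\int_0^1\mathbb E\big[\nabla f(X_\theta)\,s_t\nabla H_t(X)\big]\,d\theta.\tag{7}$$
First replace $f$ by a mollification, keeping $H_t$ fixed. Then
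$$\frac d{d\theta}\mathbb Ef(X_\theta)=\mathbb E\big[\nabla f(X_\theta)(X-m_t)\big]-\frac{\theta\sqrt{s_t}}{\sqrt{1-\theta^2}}\,\mathbb E\big[\nabla f(X_\theta)\,G\big].$$
Integration by parts in $X$ turns the first term into
$$s_t\theta\,\mathbb E\Delta f(X_\theta)-\mathbb E\big[\nabla f(X_\theta)\,s_t\nabla H_t(X)\big].$$
Integration by parts in $G$ turns the subtracted term into $s_t\theta\,\mathbb E\Delta f(X_\theta)$, so the Laplacians cancel. Integrate over $\theta$. Since $f$ is $C^1$ and Lipschitz, dominated convergence removes the mollification and proves (7).

Now draw $\theta$ uniformly from $[0,1]$. Let $\Xi_t$ be the output of Lemma 4 for $\Phi=f$ and
$$x=m_t+\theta(X-m_t),\qquad\sigma=\sqrt{s_t(1-\theta^2)},\qquad v=-s_tf(X)-t^2f(X').$$
By (6), $\mathbb E[v\mid X,\theta]=-s_t\nabla H_t(X)$, so (7) gives the mean. The bound follows from $|\Xi_t|\le2|v|$ and (5). ∎

To use Lemma 10 we need draws from $\nu_t$. These can in turn be produced with only rare uses of Lemma 10.

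**Lemma 11.** *For every $t\in[0,h]$, one can sample $\nu_t$ with $CD^{1/5}L$ queries in expectation.*

*Proof.* Suppose first that the routine may request exact draws from the laws $(\nu_{t'})_{0\le t'\le h}$.

Use the coordinate $\xi$ given by $x=m_t+\sqrt{s_t}\,\xi$. In this coordinate $\nu_t$ is proportional to $e^{-H}\gamma$, where $H(\xi)=H_t(x)$ is convex. Draw $r$, then $X''\sim\gamma_r$, and an independent $\chi\sim\mathrm{Bernoulli}(h^2)$. Put
$$F(\xi)=\sqrt{s_t}\,f(x)+\frac{t^2}{\sqrt{s_t}}\Big(f(X'')+\frac{\chi}{h^2}\,\Xi_r\Big),$$
where $\Xi_r$ is generated only if $\chi=1$.

Given $r$, the bracket has mean $\mathbb E_{\gamma_r}f+u_r-\bar u_r=\mathbb E_{\nu_r}f$. So $F$ is a stochastic gradient of $H$, by (6). By (5) and Lemma 10, the bracket has $\psi$-norm at most $Ch\sqrt D$. Also $|f(x)|\le Ch(|\xi|+\sqrt D)$. Hence $F$ satisfies the bound required in Lemma 3, with $\omega=Ch^2\le1/4$.

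Take $\tau=\frac12D^{-1/5}$. Then $\omega L\sqrt{\tau D}\le Cc^2\le c_0$ for small $c$. Lemma 3 therefore samples $\nu_t$, with a negligible error $\delta$ uniform in $t$. It makes at most $Q=CD^{1/5}L$ calls to $F$ in expectation. Each call requests two draws with probability $h^2$, and none otherwise. Whatever these requests return, their expected number is at most
$$2h^2Q\le Cc^2\le\tfrac12 .$$

We now remove the exact draws by recursion, with $z$ fixed throughout. The routine of depth $0$ returns $y$. The routine of depth $k+1$ is the one above, with its requests answered by the routine of depth $k$. Let $\epsilon_k$ and $Q_k$ be the suprema over $t$ of the error and the expected query count at depth $k$. By (C) and the count of requests,
$$\epsilon_{k+1}\le\delta+\tfrac12\epsilon_k,\qquad Q_{k+1}\le CQ+\tfrac12Q_k,\qquad\epsilon_0\le1,\quad Q_0=0 .$$
At depth $2L$ the error is at most $2\delta+4^{-L}$ and the cost is at most $2CQ$. ∎

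**Proof of Proposition 6.** Define $\sigma>0$ by $3\sigma^2=(1-a^2)/a^2$, so that $\sigma^2\ge h/3$. By (4), the new momentum of the working chain has the law of $a(p-\sigma Y_1-\sigma Y_2)$, for independent
$$Y_1\sim N\Big(\frac1\sigma\sum_jw_j\bar u_{t_j},\ 2I\Big),\qquad Y_2\sim N\Big(\frac1\sigma\int_0^h(u_t-\bar u_t)\,dt,\ I\Big).$$
Given the new momentum, the new position needs no queries.

*Sampling $Y_1$.* Apply Lemma 5 to
$$\Phi(\xi)=\frac1\sigma\sum_jw_j\nabla U\big(m_{t_j}+\sqrt{s_{t_j}}\,\xi\big).$$
This map has a symmetric Jacobian and is $\ell$-Lipschitz with $\ell=4h^2/\sigma\le Ch^{3/2}$. Thus $\ell^2L\sqrt D\le Cc^3\le1/16$. Each evaluation of $\Phi$ takes $L$ queries, so $Y_1$ costs $CL$ queries in expectation.

*Sampling $Y_2$.* Apply Lemma 2 to $v=(h/\sigma)\,\Xi_t$, with $t$ uniform on $[0,h]$. By Lemma 10, $v$ has the required mean, and we may take
$$b=Ch^{7/2}\sqrt D=Cc^{7/2}D^{-1/5}L^{-7/4}\le\frac1{2L}.$$
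Supply the two draws in each copy of $\Xi_t$ by Lemma 11. By (C), this adds a negligible error. The expected number of queries is at most
$$CbL\cdot D^{1/5}L\le CL^{1/4}.$$

*The sampler.* Simulate $N=\lceil4L/h\rceil$ steps from $z_0=0$ in this way. Stop with an arbitrary output if some $|z_n|$ exceeds $C_0\sqrt D$. Otherwise, at the final state $z_N=(y,p)$, use Lemma 11 to sample $\nu_0=R^U_{\eta,y}$, and output the result.

If $y\sim\rho_\eta$, an exact draw from $R^U_{\eta,y}$ has law $\rho$. Since $N$ is polynomial in $D$, Lemma 9 and (C) show that the total error is negligible. The expected number of queries is at most
$$CNL+CD^{1/5}L\le CD^{1/5}L^{5/2}.\qquad∎$$

## 6. Proof of Theorem 1

Let $L=\lceil C_1\log(\kappa d/\varepsilon)\rceil$ for a large universal constant $C_1$. Start from $X_0\sim\mu_0=N(x_{\rm ref},I)$ and take $n=\lceil2\kappa L/\lambda\rceil$ proximal steps of size $\lambda$:
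$$Y_k=X_k+\sqrt\lambda\,G,\qquad X_{k+1}\sim R^V_{\lambda,Y_k}.$$

*The exact run.* By the log-Sobolev inequality,
$$\mathrm{KL}(\mu_0\,\|\,\mu)\le\tfrac\kappa2\,\mathbb E|\nabla V(x_{\rm ref}+G)-G|^2\le5\kappa d .$$
By (B), the same bound holds for the law $\mu_k$ of each $X_k$, and $\mathrm{KL}(\mu_n\,\|\,\mu)\le5\kappa d\,e^{-2L}$.

The Otto–Villani theorem [16] states that $\mathrm{LSI}(\kappa)$ implies $W_2^2(\cdot,\mu)\le2\kappa\,\mathrm{KL}(\cdot\,\|\,\mu)$. So $W_2(\mu_k,\mu)\le C\kappa\sqrt d$. Integration by parts gives $\mathbb E_\mu|\nabla V|^2=\mathbb E_\mu\Delta V\le d$. Since $\nabla V$ is $1$-Lipschitz,
$$\mathbb E|\nabla V(Y_k)|\le C\kappa\sqrt d.\tag{8}$$

*Implementing a step.* In the coordinate $x=Y_k+\sqrt\lambda\,\xi$, the law $R^V_{\lambda,Y_k}$ has potential
$$U(\xi)=V(Y_k+\sqrt\lambda\,\xi)+|\xi|^2/2,\qquad\|\nabla^2U-I\|_{\rm op}\le\lambda .$$
Each gradient step $\xi\leftarrow\xi-\nabla U(\xi)$ multiplies $|\nabla U(\xi)|$ by at most $\lambda\le1/4$. After $L$ steps from $0$, we reach $\xi_*$ with $|\nabla U(\xi_*)|\le4^{-L}|\nabla V(Y_k)|$.

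If $|\nabla U(\xi_*)|\le\sqrt d$, translate $\xi_*$ to the origin and draw $X_{k+1}$ by Proposition 6. Otherwise stop and output $x_{\rm ref}$. By (8) and Markov's inequality, the second case has probability at most $C\kappa4^{-L}$ at each step of the exact run.

*Error and cost.* By Pinsker's inequality and (C), the output law is within $C\kappa^2D^Ce^{-L}$ of $\mu$. This is at most $\varepsilon$ when $C_1$ is large enough. The expected number of queries is at most
$$n\cdot C\big(L+D^{1/5}L^{5/2}\big)\le C\kappa\,(d+L)^{1/5}L^{7/2}.\qquad∎$$
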